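# Overflow probabilities of tandem networks from every initial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n(x)$ be the probability that $d$ stable exponential queues in tandem, started from $x$, reach total population $n$ before emptying. Sezer approximated $p_n(x)$ with a relative error bound whose exponential rate depends on $x/n$ and vanishes on a set containing the origin. We give an approximation with relative error $O(n^m\rho^n)$ uniformly over all initial states. Here $\rho$ is the largest load and $m$ is its multiplicity. For the classical busy-cycle problem we obtain the closed form $h_{n-1}-h_n$, with explicit error bounds, where $h_n$ is the complete homogeneous symmetric polynomial in the loads. We also find sharp asymptotics in the previously excluded region and an exact determinantal series for $p_n(x)$. Equal service rates are allowed throughout.

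## 1. The problem and previous results

Fix $d\ge1$ and probabilities $\lambda,\mu_1,\dots,\mu_d$ with sum $1$ and $0<\lambda<\min_k\mu_k$. Put
$$\rho_k=\lambda/\mu_k,\quad \rho=\max_k\rho_k,\quad m=\#\{k:\rho_k=\rho\},\quad \delta_k=\mu_k-\lambda,\quad \delta=\min_k\delta_k .$$
Stations with $\rho_k=\rho$ are called *bottlenecks*. Write
$$S_k(x)=x_1+\dots+x_k,\qquad R_k(x)=x_k+\dots+x_d,\qquad |x|=S_d(x),$$
with $S_0=R_{d+1}=0$.

On $\mathbb Z_+^d$ let $\theta_0x=x+e_1$. For $k\ge1$ let $\theta_kx=x-e_k+e_{k+1}$ if $x_k>0$, and $\theta_kx=x$ otherwise, where $e_{d+1}=0$. The tandem walk is $X_t=\theta_{I_t}X_{t-1}$, where the $I_t$ are independent with law $(\nu_0,\dots,\nu_d)=(\lambda,\mu_1,\dots,\mu_d)$. Set
$$\tau_n=\inf\{t\ge0:|X_t|=n\},\qquad p_n(x)=\mathbb P_x(\tau_n<\tau_0).$$
Constants, including those in $O(\cdot)$ and $\asymp$, depend only on $d,\lambda,\mu_1,\dots,\mu_d$.

Estimating $p_n(e_1)$ has been a benchmark problem since Parekh and Walrand [12]. The best previous results that I know are the following.

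* Glasserman and Kou [7] proved $n^{-1}\log p_n(e_1)\to\log\rho$.
* Blanchet [1] determined the order $p_n(x)=\Theta(n^{m-1}\rho^n)$ for each fixed $x\neq0$; see also [2, Propositions 1 and 2]. This holds for general Jackson networks, but does not identify a constant.
* Sezer [16], extending his two-dimensional work [15], considered the walk $\bar X$ on $\mathbb Z\times\mathbb Z_+^{d-1}$ whose first coordinate is unconstrained. His approximant is
$$\bar p_n(x)=\mathbb P_x(|\bar X_t|=n\text{ for some }t).$$

The main theorem of [16] states that, for every $\varepsilon>0$ and all large $n$,
$$\frac{|p_n(x)-\bar p_n(x)|}{p_n(x)}\le\rho^{\,n(1-g(x/n)-\varepsilon)},\qquad\text{where }\ \rho^{\,ng(x/n)}=\max_k\rho_k^{\,n-S_k(x)},\tag{1}$$
provided $S_k(x)\ge1+n(1-\log\rho/\log\rho_k)$ for some $k$. (We define $g$ by the identity used in the proof in [16]. The displayed definition there has a maximum in place of a minimum, which would give a weaker bound.)

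The exponent $1-g$ vanishes on a set that always contains the origin. In particular, (1) gives no vanishing error for any fixed $x$. Sezer also expresses $\bar p_n$ as a sum of exponentially many terms in $d$ when the $\mu_k$ are distinct, and leaves the systematic treatment of equal rates open.

## 2. New results

The stationary law of $X$ is $\pi(x)=\pi_0\prod_k\rho_k^{x_k}$, where $\pi_0=\prod_k(1-\rho_k)$. Let $G,G'$ be independent vectors with law $\pi$. Put
$$h_n=\sum_{|x|=n}\prod_k\rho_k^{x_k},\qquad a_n=\mathbb P(|G|=n)=\pi_0h_n,\qquad b_n=\mathbb P(|G|\ge n),$$
with $h_n=0$ for $n<0$. Partial fractions in $\sum_n h_nz^n=\prod_k(1-\rho_kz)^{-1}$ give
$$h_n\sim\frac{n^{m-1}\rho^n}{(m-1)!}\prod_{k:\rho_k<\rho}\frac1{1-\rho_k/\rho},\qquad b_n\sim\frac{a_n}{1-\rho}.\tag{2}$$

Our formulas use the two-row last passage time
$$H(x,y)=\max_{1\le k\le d}\{S_k(x)+R_k(y)\}.$$
Define
$$u_n(x)=\mathbb P\big(H(x,G)\ge n\big),\qquad v_n(x)=\mathbb P\big(H(G,G')<n\le H(x,G)\big),$$
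$$\omega_n=\mathbb P\big(H(G,G')<n\big),\qquad \kappa_n=\lambda\big[a_{n-1}(1-b_n)-a_n(1-b_{n-1})\big].$$
Finally, let $T(x)=\mathbb E_x\tau_0$ be the mean emptying time. It does not depend on $n$.

**Theorem A (uniform approximation).** Let $\hat p_n=(v_n+\kappa_nT)/\omega_n$. For all $n\ge1$ and all $x\in\mathbb Z_+^d$ with $1\le|x|\le n$,
$$p_n(x)\le\hat p_n(x)\le(1+Cn^m\rho^n)\,p_n(x).\tag{3}$$
Consequently, as $n\to\infty$, uniformly in these $x$,
$$p_n(x)=\big[v_n(x)+\lambda(a_{n-1}-a_n)T(x)\big]\big(1+O(n^m\rho^n)\big).\tag{4}$$

Compared with (1), there is no exceptional set, and the exponent $1-g(x/n)$ becomes $1$ everywhere.

**Theorem B (busy cycle).** For every $n\ge1$,
$$-(n-1)h_{n-1}^2\ \le\ p_n(e_1)-(h_{n-1}-h_n)\ \le\ h_{n-1}h_n .$$
In particular,
$$p_n(e_1)\sim\frac{(1-\rho)\,n^{m-1}\rho^{n-1}}{(m-1)!}\prod_{k:\rho_k<\rho}\frac1{1-\rho_k/\rho}.$$

As an illustration, take $\lambda=0.1$ and $\mu_1=\mu_2=0.45$. Then $h_{n-1}-h_n=(n-(n+1)\rho)\rho^{n-1}$ with $\rho=2/9$. The table compares this with the values obtained in [5, §3.9] by solving the linear system numerically.

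| $n$ | 30 | 40 | 50 |
|---|---|---|---|
| value in [5] | $2.63\cdot10^{-18}$ | $1.03\cdot10^{-24}$ | $3.80\cdot10^{-31}$ |
| $h_{n-1}-h_n$ | $2.634\cdot10^{-18}$ | $1.034\cdot10^{-24}$ | $3.801\cdot10^{-31}$ |

**Theorem C (Sezer's approximant).** Let $x\in\mathbb Z_+^d$ and $1\le|x|\le n$.

(a) $\bar p_n(x)=u_n(x)$, whether or not the $\mu_k$ are distinct.

(b) $-b_n\le p_n(x)-u_n(x)\le|x|\,h_{n-1}$.

(c) Uniformly in $n$ and $x$, we have $p_n(x)\asymp u_n(x)+|x|a_n$ and
$$\frac{|p_n(x)-\bar p_n(x)|}{p_n(x)}\le C|x|\,n^{m-1}\rho^{\,n(1-g(x/n))}.$$

Part (a) settles the case of equal rates, and part (c) implies (1).

**Theorem D (sharp asymptotics).**

(a) Let $i_*$ be the first bottleneck. For $i<i_*$ take independent variables with $\mathbb P(\tilde G_i\ge l)=(\rho_i/\rho)^l$, $l\in\mathbb Z_+$. Put $U(x)=\max_{k\le i_*}\{S_k(x)-\tilde G_1-\dots-\tilde G_{k-1}\}$. For fixed $x\ne0$,
$$\lim_{n\to\infty}\frac{p_n(x)}{a_n}=\delta\,T(x)+\mathbb E\sum_{j=1}^{U(x)}(\rho^{-j}-1).$$

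(b) Put $\varphi(x)=\max_kS_k(x)/\delta_k$. If $x$ varies with $n$ so that $|x|\le n$ and $|x|\to\infty$, then
$$p_n(x)\sim u_n(x)+\delta\,a_n\,\varphi(x).$$

**A new approximant is necessary.** Since $u_n(e_1)=b_{n-1}$, Theorem B gives $p_n(e_1)/\bar p_n(e_1)\to(1-\rho)^2/\pi_0$, which is generally not $1$.

The discrepancy can also be unbounded. Suppose $\rho_d<\rho$ and $x=\lfloor\alpha n\rfloor e_d$, with $0<\alpha<1-\log\rho/\log\rho_d$. Then $b_n\le u_n(x)\le b_n+\rho_d^{\,n-|x|}=O(a_n)$. By Theorem D(b), $\bar p_n(x)$ is too small by a factor of order $n$.

**Evaluating the formulas.** We have $1-u_n(x)=\mathbb P(R_k(G)<n-S_k(x)\text{ for all }k)$. This takes $d$ truncated geometric convolutions, or $O(dn)$ operations. The same recursion for the pair $(R_k(G),R_k(G'))$, run for each value of $|G|$ below $n$, gives $v_n(x)$ and $\omega_n$ in $O(dn^3)$ operations.

Theorem D(a) shows that $T$ cannot be avoided for fixed $x$. **Theorem E**, in Section 7, gives exact and exponentially convergent series for both $T(x)$ and $p_n(x)$.

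The main tool is an explicit operator $K$ that commutes with the walk killed at level $n$. Applying $K$ once to the constant function gives $1-\bar p_n$. Applying it twice gives a function whose drift is almost constant, and a multiple of $T$ cancels that constant.

## 3. The emptying time

The map $\theta_0$ adds $1$ to each of $S_1,\dots,S_d$. For $k\ge1$, the map $\theta_k$ changes only the $k$th partial sum:
$$S_k\longmapsto\max(S_k-1,S_{k-1}).\tag{5}$$
Define centred random walks and their running bounds by
$$\xi_k(t)=\sum_{s=1}^t\big(1_{\{I_s=0\}}-1_{\{I_s=k\}}+\delta_k\big),\qquad Z_k(t)=2\sum_{j\le k}\max_{s\le t}|\xi_j(s)|.$$

**Lemma 1.** For walks started at $x$ and $1\le k\le d$,
$$S_k(X_t)\le\max_{1\le j\le k}(S_j(x)-\delta_jt)^++Z_k(t),\qquad S_k(\bar X_t)\le\max_{1\le j\le k}(S_j(x)-\delta_jt)+Z_k(t).$$
In particular, $|\bar X_t|\to-\infty$ almost surely.

*Proof.* Use induction on $k$. Suppose first that coordinate $k$ is never zero during $[0,t]$, or that $k=1$ and the walk is $\bar X$. Then the $k$th partial sum equals $S_k(x)-\delta_kt+\xi_k(t)$, and the bound holds.

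Otherwise, let $s\le t$ be the last time at which coordinate $k$ is zero. No service at station $k$ is suppressed during $(s,t]$. Hence
$$S_k(X_t)=S_{k-1}(X_s)-\delta_k(t-s)+\xi_k(t)-\xi_k(s),$$
and likewise for $\bar X$. For $k=1$ this proves the bound for $X$. For $k>1$ apply the induction hypothesis together with
$$S_j(x)-\delta_js-\delta_k(t-s)\le\max\{S_j(x)-\delta_jt,\ S_k(x)-\delta_kt\}\qquad(j<k).$$
This inequality holds because its left side is affine in $s$ and $S_j(x)\le S_k(x)$. The last assertion follows from the strong law, which gives $Z_d(t)=o(t)$. ∎

Kac's return-time formula at $0$ reads $1+\lambda T(e_1)=1/\pi_0$. Thus
$$T_1:=T(e_1)=(\pi_0^{-1}-1)/\lambda .$$

**Lemma 2.** For $x\ne0$:

(i) $|x|\le T(x)\le T_1|x|$.

(ii) $\mathbb P_x(\tau_0>t)\le e^{-c_0t}$ for $t\ge2T_1|x|$, where $c_0=1/(8(T_1+1)^2)$.

(iii) $\varphi(x)\le T(x)\le\varphi(x)+C\sqrt{|x|}$.

*Proof.* Write $y\preceq x$ if $S_k(y)\le S_k(x)$ for all $k$. By (5), every $\theta_k$ preserves this order and satisfies $\theta_k(x+e_1)\preceq\theta_kx+e_1$. Driving walks by the same $I_t$ shows that $T$ is increasing for $\preceq$.

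Suppose $y\preceq x+e_1$. When the walk from $x$ reaches $0$, the walk from $y$ is at a state $\preceq e_1$. Therefore $T(y)\le T(x)+T_1$. Since $x\preceq|x|e_1$, this gives the upper bound in (i). The lower bound holds because each step removes at most one customer.

The same inequality shows that one step changes $T$ by at most $T_1$. So the martingale $T(X_{t\wedge\tau_0})+t\wedge\tau_0$ has increments bounded by $T_1+1$. On $\{\tau_0>t\}$ it has increased by at least $t-T_1|x|\ge t/2$. Azuma's inequality gives (ii).

Evaluate $S_k(X_t)\ge S_k(x)-\delta_kt+\xi_k(t)$ at $t=\tau_0$ and use Wald's identity. This gives $T\ge\varphi$. For $t=\lceil\varphi(x)\rceil$, Lemma 1 gives $|X_t|\le Z_d(t)$. By (i) and Doob's inequality,
$$T(x)\le t+T_1\mathbb EZ_d(t)\le t+C\sqrt t .$$
Since $\varphi(x)\asymp|x|$, this proves (iii). ∎

## 4. A commuting operator

For $x,y\in\mathbb Z_+^d$,
$$\max(|x|+y_d,\ x_1+|y|)\le H(x,y)\le|x|+|y|.\tag{6}$$

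Let $P$ be the transition matrix of $X$, and put $L=P-I$. Let $P^*$ be the transition matrix of the network traversed in the opposite order. Its maps are $\theta_0^*y=y+e_d$ and $\theta_k^*y=y-e_k+e_{k-1}$, where $e_0=0$ and the move is suppressed if $y_k=0$. Thus $\theta_k^*$ replaces $R_k$ by $\max(R_k-1,R_{k+1})$ and fixes the other $R_j$.

We have the standard time-reversal identity
$$\pi(x)P(x,y)=\pi(y)P^*(y,x).\tag{7}$$
Indeed, the diagonal entries agree, and the other cases reduce to $\rho_k\mu_k=\lambda$.

Fix $n\ge1$. Let $\Lambda=\{x\in\mathbb Z_+^d:|x|<n\}$, and let $Q,Q^*$ be the restrictions of $P,P^*$ to $\Lambda$. Define
$$Kf(x)=\mathbb E\big[f(G);\,H(x,G)<n\big].$$
By (6), $Kf$ vanishes outside $\Lambda$ and depends only on $f|_\Lambda$.

The next lemma is a duality in the tradition of Siegmund [17]. For other multidimensional versions of that idea, see [3, 9].

**Lemma 3.** $QK=KQ$.

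*Proof.* We claim that, for $x,y\in\Lambda$ and $0\le k\le d$,
$$H(\theta_kx,y)<n\iff H(x,\theta_k^*y)<n.\tag{8}$$
For $k=0$ both quantities equal $H(x,y)+1$.

For $k\ge1$, let $V$ be the maximum of $S_k(x)+R_k(y)-1$ and the numbers $S_j(x)+R_j(y)$ with $1\le j\le d$, $j\ne k$. Then
$$H(\theta_kx,y)=\max\{V,\ S_{k-1}(x)+R_k(y)\},\qquad H(x,\theta_k^*y)=\max\{V,\ S_k(x)+R_{k+1}(y)\}.$$
The term $S_{k-1}(x)+R_k(y)$ is at most $V$ if $k>1$, and equals $|y|<n$ if $k=1$. The term $S_k(x)+R_{k+1}(y)$ is at most $V$ if $k<d$, and equals $|x|<n$ if $k=d$. Both sides of (8) are therefore equivalent to $V<n$.

On $\Lambda$, put $D(x,y)=1_{\{H(x,y)<n\}}$ and $\Pi=\operatorname{diag}(\pi)$, so that $K=D\Pi$. Average (8) with the weights $\nu_k$. Moves leaving $\Lambda$ contribute zero by (6), so $QD=D(Q^*)^{\mathsf T}$. By (7), $(Q^*)^{\mathsf T}\Pi=\Pi Q$. Hence $QD\Pi=D\Pi Q$. ∎

Let $\mathbf 1$ be the indicator of $\Lambda$, and let $\beta$ be the indicator of $\{|x|=n-1\}$. Since $(Q-I)\mathbf 1=-\lambda\beta$, Lemma 3 gives
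$$LK^j\mathbf 1=-\lambda K^j\beta\quad\text{on }\Lambda,\qquad j\ge0.\tag{9}$$

**Lemma 4.** For $0\le i,j\le n$,
$$\mathbb P\big(|G|=i,\ |G'|=j,\ H(G,G')\ge n\big)=a_na_{i+j-n}.\tag{10}$$
Consequently, for $0\le i<n$,
$$\mathbb P\big(|G|=i,\ H(G,G')<n\big)=a_i(1-b_n)-a_n(1-b_i).\tag{11}$$
The same formula holds with $|G'|=i$ in place of $|G|=i$. For $i=n-1$ its value is $\kappa_n/\lambda$.

*Proof.* We use the path-switching argument of Lindström and Gessel–Viennot [8, 6]. Consider up-right lattice paths, and give each up-step in column $k$ the weight $\rho_k$.

Encode $y$, with $|y|=i$, as the path from $(1,0)$ to $(d,i)$ having $y_k$ up-steps in column $k$. Encode $y'$, with $|y'|=j$, in the same way as a path from $(1,n-j)$ to $(d,n)$.

The first path starts weakly below the second. They therefore meet exactly when, in some column $k$, the top $S_k(y)$ of the first is at least the bottom $n-R_k(y')$ of the second. This is the condition $H(y,y')\ge n$.

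Exchange the tails after the first meeting. This is a weight-preserving bijection onto the pairs of paths $(1,0)\to(d,n)$ and $(1,n-j)\to(d,i)$, since all such pairs meet. Their total weight is $h_nh_{i+j-n}$, which proves (10).

By (6), $H(G,G')<n$ forces $|G|,|G'|<n$. Summing $a_ia_j-a_na_{i+j-n}$ over $0\le j<n$ gives (11). The summand is symmetric in $i,j$, which gives the version for $G'$. ∎

We record three consequences:
$$\omega_n\ge\pi_0^2,\qquad 1-\omega_n\le2b_n+na_n,\qquad \kappa_n=\lambda(a_{n-1}-a_n)+O(a_n^2)\sim\delta a_n.\tag{12}$$
The first comes from the event $G=G'=0$, the second from summing (11), and the third from (2). Also $\kappa_n>0$ for every $n$, as one sees by taking $G'=0$ in (11). Thus $\kappa_n\asymp a_n$.

## 5. Proofs of Theorems A, B and C

Write $\sigma=\tau_0\wedge\tau_n$. For $|x|\le n$ the stopped walk lives on a finite set and $\mathbb E_x\sigma\le T(x)$. So every function $f$ satisfies Dynkin's formula
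$$\mathbb E_xf(X_\sigma)-f(x)=\mathbb E_x\sum_{t<\sigma}Lf(X_t).\tag{13}$$
Since $u_n=1-K\mathbf 1$, identity (9) gives
$$Lu_n(x)=\lambda\,\mathbb P\big(|G|=n-1,\ H(x,G)<n\big)\in[0,\lambda a_{n-1}],\qquad x\in\Lambda.\tag{14}$$
By (6), this vanishes when $x_1\ge1$. Also $u_n(0)=b_n$, and $u_n=1$ on $\{|x|=n\}$.

### Proof of Theorem C(a)

Extend $H(\cdot,y)$ and $u_n$ to $\mathbb Z\times\mathbb Z_+^{d-1}$ by the same formulas. Then $u_n(x)=u_{n+l}(x+le_1)$ for $l\ge0$.

Given $x$ with $|x|<n$, choose $l$ so that $x_1+l\ge1$. The increments of $\bar X$ at $x$ have the same law as those of $X$ at $x+le_1$. By (14) at level $n+l$, the function $u_n$ is $\bar X$-harmonic at $x$.

Thus $u_n(\bar X_t)$, stopped when $|\bar X_t|=n$, is a bounded martingale. The inequalities $|x|\le H(x,G)\le|x|+|G|$ remain valid on the larger space. If level $n$ is reached, the martingale ends at $1$. Otherwise it tends to $0$, by Lemma 1. Taking expectations gives $u_n(x)=\bar p_n(x)$. ∎

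### Proof of Theorem C(b)

By (13) and (14), for $0\le|x|\le n$,
$$0\le p_n(x)+b_n(1-p_n(x))-u_n(x)\le\lambda a_{n-1}T(x)\le|x|h_{n-1}.\tag{15}$$
The last step uses Lemma 2(i) and $\lambda T_1\le1/\pi_0$. This proves (b). ∎

We need one consequence. For $1\le|x|<n$, part (b) and (6) give
$$p_n(x)\ge\lambda p_n(x+e_1)\ge\lambda\big(u_n(x+e_1)-b_n\big)\ge\lambda(b_{n-1}-b_n)=\lambda a_{n-1}.$$
Since $b_n\le Ca_{n-1}$ by (2), it follows that
$$u_n(x)\le p_n(x)+b_n\le Cp_n(x)\qquad(1\le|x|\le n).\tag{16}$$
The case $|x|=n$ is trivial.

### Proof of Theorem A

**Step 1: an exact error formula.** By the definition of $K$,
$$K^2\mathbf 1(x)=\mathbb P\big(H(x,G)<n,\ H(G,G')<n\big)=\omega_n-v_n(x).$$
Similarly, Lemma 4 gives $\lambda K^2\beta(x)=\kappa_n-r(x)$, where
$$r(x)=\lambda\,\mathbb P\big(H(x,G)\ge n,\ H(G,G')<n,\ |G'|=n-1\big).$$
Drop the middle condition, and use the independence of $G$ and $G'$ together with (16):
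$$0\le r(x)\le\lambda a_{n-1}u_n(x)\le Ca_n\,p_n(x),\qquad x\in\Lambda\setminus\{0\}.\tag{17}$$

By (9), $Lv_n=\kappa_n-r$ on $\Lambda$. Also $LT=-1$ away from $0$. Hence $F=v_n+\kappa_nT$ satisfies
$$LF=-r\ \text{ on }\Lambda\setminus\{0\},\qquad F(0)=0,\qquad F=\omega_n+\kappa_nT\ \text{ on }\{|x|=n\}.$$
Since $F=\omega_n\hat p_n$, formula (13) becomes
$$\omega_n\big(\hat p_n(x)-p_n(x)\big)=\kappa_n\mathbb E_x\big[T(X_{\tau_n});\tau_n<\tau_0\big]+\mathbb E_x\sum_{t<\sigma}r(X_t).\tag{18}$$
Both terms are nonnegative, so $\hat p_n\ge p_n$.

**Step 2: bounding the error.** By Lemma 2(i), the first term in (18) is at most $\kappa_nT_1n\,p_n(x)$.

By (17) and the Markov property, the second term is at most
$$Ca_n\,\mathbb E_x\sum_{t<\sigma}p_n(X_t)=Ca_n\,\mathbb E_x[\tau_n;\tau_n<\tau_0].$$
For every integer $s\ge2T_1n$, Lemma 2(ii) gives
$$\mathbb E_x[\tau_n;\tau_n<\tau_0]\le s\,p_n(x)+\mathbb E_x(\tau_0-s)^+\le s\,p_n(x)+\frac{e^{-c_0s}}{1-e^{-c_0}}.$$
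Take $s=C_1n$, with $C_1$ so large that the last term is at most $\lambda^n$ for all $n\ge1$. A run of consecutive arrivals shows that $p_n(x)\ge\lambda^n$. Hence the expectation is at most $(C_1n+1)p_n(x)$.

The right side of (18) is therefore at most $Cna_np_n(x)$. Now (3) follows from $\omega_n\ge\pi_0^2$ and (2).

Finally, (12) gives $\omega_n=1+O(na_n)$ and $\kappa_n=\lambda(a_{n-1}-a_n)(1+O(a_n))$. Since $v_n$ and $T$ are nonnegative, (4) follows. ∎

The order in (3) is exact for $\hat p_n$. When $|x|=n$, the relative error equals $\kappa_nT(x)/\omega_n\asymp n^m\rho^n$.

### Proof of Theorem C(c)

The upper bound on $p_n$ follows from part (b). For the lower bound, combine (16) with
$$|x|a_n\le C\kappa_nT(x)\le C\hat p_n(x)\le C'p_n(x).$$
Next, $H(x,G)\ge S_k(x)+G_k$ for each $k$, so $u_n(x)\ge\max_k\rho_k^{\,n-S_k(x)}$. By (16), $p_n(x)\ge c\rho^{\,ng(x/n)}$. Dividing the bound in (b) by this and using (2) gives the relative error estimate. ∎

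### Proof of Theorem B

Let $q=1-p_n$ on $\Lambda$. Then $(I-Q)q$ vanishes away from $0$ and equals $\lambda p_n(e_1)$ at $0$. By (7),
$$\sum_{x\in\Lambda}\pi(x)Q(x,y)=\pi(y)\big(1-\lambda\beta(y)\big).$$
Summing $(I-Q)q$ against $\pi$ therefore gives the flux identity
$$\pi_0\,p_n(e_1)=\sum_{|y|=n-1}\pi(y)q(y).\tag{19}$$

For $|y|=n-1$, inequality (15) gives
$$1-u_n(y)-(n-1)h_{n-1}\le q(y)\le\frac{1-u_n(y)}{1-b_n}.$$
By Lemma 4, $\sum_{|y|=n-1}\pi(y)(1-u_n(y))=\kappa_n/\lambda$. Substituting in (19),
$$\frac{\kappa_n}\lambda-(n-1)a_{n-1}h_{n-1}\ \le\ \pi_0p_n(e_1)\ \le\ \frac{\kappa_n}{\lambda(1-b_n)}=a_{n-1}-a_n+\frac{a_{n-1}a_n}{1-b_n}.$$
The upper bound of the theorem follows from $1-b_n\ge\pi_0$. For the lower bound, note that
$$\frac{\kappa_n}\lambda-(a_{n-1}-a_n)=\sum_{l\ge n}(a_na_{l-1}-a_la_{n-1})\ge0.$$
Each summand is nonnegative by (10) at level $l$, with $(i,j)=(n,l-1)$. The asymptotic formula follows from (2). ∎

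## 6. Proof of Theorem D

By Theorem A and (12), $p_n(x)\sim v_n(x)+\delta a_nT(x)$, uniformly in $1\le|x|\le n$.

**(a)** By (6),
$$v_n(x)=\sum_{j=1}^{|x|}a_{n-j}\,\mathbb P\big(H(x,G)\ge n,\ H(G,G')<n\ \big|\ |G|=n-j\big).\tag{20}$$
Given $|G|=l$, the non-bottleneck coordinates take prescribed values $y_i$, with sum $s\le l$, with probability
$$\frac{\rho^l}{h_l}\binom{l-s+m-1}{m-1}\prod_i(\rho_i/\rho)^{y_i}.$$
By (2), as $l\to\infty$ they converge in total variation to independent geometric variables with ratios $\rho_i/\rho$. Given these coordinates, the bottleneck coordinates are uniform among nonnegative integer vectors with sum $l-s$. So each bottleneck coordinate tends to infinity in probability.

Now write
$$H(x,G)-|G|=\max_k\{S_k(x)-S_{k-1}(G)\},\qquad H(G,G')-|G|=\max_k\{R_k(G')-R_{k+1}(G)\}.$$
Both maxima are nonnegative. Let $i^*$ be the last bottleneck. With conditional probability tending to $1$, the first maximum can be restricted to $k\le i_*$ and the second to $k\ge i^*$. The first then involves only $(G_i)_{i<i_*}$, and the second only $G'$ and $(G_i)_{i>i^*}$.

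The two events in (20) are therefore asymptotically independent. The probability of the first tends to $\mathbb P(U(x)\ge j)$. By (11), that of the second tends to $1-\rho^j$. Since $a_{n-j}/a_n\to\rho^{-j}$,
$$\frac{v_n(x)}{a_n}\to\sum_{j=1}^{|x|}(\rho^{-j}-1)\,\mathbb P(U(x)\ge j).$$
As $0\le U(x)\le|x|$, this proves (a).

**(b)** By Lemma 2(iii), $T(x)\sim\varphi(x)\asymp|x|$. Fix $J\ge1$. The event $H(G,G')\ge n$ forces $|G|\ge n-J$ or $|G'|\ge J$. Hence
$$0\le u_n(x)-v_n(x)\le b_{n-J}+b_Ju_n(x).$$
For fixed $J$ we have $b_{n-J}=o(|x|a_n)$. Also $b_J\to0$ as $J\to\infty$. Thus $u_n(x)-v_n(x)=o(u_n(x)+|x|a_n)$, which proves (b). ∎

## 7. An exact formula

Rákos and Schütz [14] found a determinant for the transition probabilities of the exclusion process with particle-dependent rates. Dieker and Warren [4] applied it to tandem queues without killing. We add killing at level $n$ through a sum over reflections, modelled on formulas for exclusion processes on a ring [13, 11]. (Sharp asymptotics for a different exit set, the overflow of one designated queue, are studied in [10].)

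For a rational function $f$ with expansion $\sum_rf_rz^r$ at infinity, define the formal power series
$$\langle f\rangle=\sum_{t\ge0}f_{-t}\,s^t/t!.$$
Then $\frac d{ds}\langle f\rangle=\langle zf\rangle$. Put
$$A_i(z)=\prod_{l=i+1}^d(z-\mu_l)\quad(0\le i\le d),\qquad B(z)=z^nA_0(z).$$
For $N,M\in\mathbb Z^{d+1}$, indexed by $0,\dots,d$, define $\Psi_t(N,M)$ by
$$\sum_{t\ge0}\Psi_t(N,M)\frac{s^t}{t!}=\prod_{i=0}^d\nu_i^{M_i-N_i}\sum_{\substack{k\in\mathbb Z^{d+1}\\k_0+\dots+k_d=0}}\det\Big[\big\langle z^{N_i-M_j}B^{k_i}A_i/A_j\big\rangle\Big]_{i,j=0}^d.\tag{21}$$
Row $i$ is divisible by $s^{t+1}$ when $k_i$ is sufficiently negative. Since $\sum_i k_i=0$, each $\Psi_t$ is a finite sum. For $n=\infty$, keep only the term $k=0$.

Put $N^x=(0,-S_1(x),\dots,-S_d(x))$, and define
$$f_t^n(x)=\sum_{l=0}^t\Psi_t\big(N^x,(l,\dots,l)\big),\qquad \gamma_t^n(x)=f_t^n(x)-\sum_{j=0}^{t-1}\gamma_j^n(x)f_{t-j}^n(0).$$

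**Theorem E.** For $1\le|x|<n$,
$$p_n(x)=1-\sum_{t\ge0}\gamma_t^n(x),\qquad T(x)=\sum_{t\ge0}t\,\gamma_t^\infty(x).$$
Both series have nonnegative terms and converge exponentially fast. Truncating the first at $t_0\ge2T_1n$ gives $p_n(x)$ with relative error at most $\lambda^{-n}e^{-c_0t_0}$.

*Proof.* Let $\epsilon_0,\dots,\epsilon_d$ be the unit vectors of $\mathbb Z^{d+1}$. Consider the chain $N(t)$ on $\{N_0\ge\dots\ge N_d\}$ that moves by $\epsilon_i$ when $I_t=i$, unless $i\ge1$ and $N_i=N_{i-1}$. Its gaps $N_{i-1}-N_i$ form the walk $X$.

We claim that, for weakly decreasing $N,M$ with $N_0-N_d<n$ and $M_0-M_d<n$,
$$\Psi_t(N,M)=\mathbb P_N\big(N(t)=M,\ \tau_n>t\big).\tag{22}$$
Fix $M$ and omit it from the notation. We verify four properties.

**1. Free equation.** Differentiating (21) row by row gives
$$\Psi_{t+1}(N)=\sum_i\nu_i\Psi_t(N+\epsilon_i).$$

**2. Empty queues.** Suppose $N_i=N_{i-1}$. The difference $\Psi_t(N+\epsilon_i)-\Psi_t(N)$ is obtained by replacing the numerator $A_i$ in row $i$ by $(z/\mu_i-1)A_i=A_{i-1}/\mu_i$. Exchanging $k_{i-1}$ and $k_i$ then changes the sign of the determinant. Hence $\Psi_t(N+\epsilon_i)=\Psi_t(N)$.

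**3. Killing.** Suppose $N_0=N_d+n$. Then $z^{N_0}B^{k_0}A_0=z^{N_d}B^{k_0+1}A_d$. The involution $(k_0,k_d)\mapsto(k_d-1,k_0+1)$ exchanges rows $0$ and $d$. Hence $\Psi_t(N)=0$.

**4. Initial condition.** Let $N,M$ be as in (22). At $s=0$, each entry is the constant term of its rational function at infinity.

If $k\ne0$, then some $k_i\le-1$ and some $k_{i'}\ge1$. The functions in row $i$ have degree at most $N_0-M_d-n$. The functions in row $i'$ are Laurent polynomials with all exponents at least $N_d-M_0+n$. One of these rows vanishes unless both $N_0-M_d\ge n$ and $M_0-N_d\ge n$. These two inequalities contradict $(N_0-N_d)+(M_0-M_d)<2n$. So only $k=0$ contributes.

For $k=0$, the function $A_i/A_j$ is a polynomial if $i\le j$, and has degree $j-i$ in all cases. There are three possibilities.

* If $N_l>M_l$ for some $l$, all entries with $i\le l\le j$ vanish.
* If $N_l<M_l$ for some $l$, all entries with $j\le l\le i$ vanish.
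* If $N=M$, the matrix is upper triangular with unit diagonal.

In the first two cases there is a zero block whose dimensions sum to $d+2$, so the determinant is zero. Thus $\Psi_0(N,M)=1_{\{N=M\}}$.

Properties 1–3 give the backward equation of the killed chain. With property 4, induction on $t$ proves (22). For $n=\infty$ the same proof works without property 3.

It follows that $f_t^n(x)=\mathbb P_x(X_t=0,\tau_n>t)$. Decomposing at the first visit to $0$, and using $f_0^n(0)=1$, gives
$$\gamma_t^n(x)=\mathbb P_x(\tau_0=t<\tau_n).$$
Both series follow. The convergence statements follow from Lemma 2(ii) and $p_n(x)\ge\lambda^n$. ∎

Thus $O(n+\log(1/\varepsilon))$ terms give $p_n(x)$ to any relative accuracy $\varepsilon$.

All results here concern tandem routing, on which the duality (8) depends. No extension to general Jackson networks is claimed.

## References

1. J. Blanchet, Optimal sampling of overflow paths in Jackson networks, *Math. Oper. Res.* 38 (2013).
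2. J. Blanchet, K. Leder and Y. Shi, Analysis of a splitting estimator for rare event probabilities in Jackson networks, *Stoch. Syst.* 1 (2011), 306–339; arXiv:1007.5030.
3. B. Błaszczyszyn and K. Sigman, Risk and duality in multidimensions, *Stochastic Process. Appl.* 83 (1999).
4. A. B. Dieker and J. Warren, Series Jackson networks and non-crossing probabilities, arXiv:0808.0513.
5. P. Dupuis, A. D. Sezer and H. Wang, Dynamic importance sampling for queueing networks, *Ann. Appl. Probab.* 17 (2007); arXiv:0710.4389.
6. I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, *Adv. Math.* 58 (1985).
7. P. Glasserman and S.-G. Kou, Analysis of an importance sampling estimator for tandem queues, *ACM Trans. Model. Comput. Simul.* 5 (1995).
8. B. Lindström, On the vector representations of induced matroids, *Bull. London Math. Soc.* 5 (1973).
9. P. Lorek, Generalized gambler's ruin problem: explicit formulas via Siegmund duality, arXiv:1604.05990.
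10. D. R. McDonald, Asymptotics of first passage times for random walk in an orthant, *Ann. Appl. Probab.* 9 (1999).
11. V. S. Poghosyan and V. B. Priezzhev, Determinant solution for the TASEP with particle-dependent hopping probabilities on a ring, arXiv:cond-mat/0607751.
12. S. Parekh and J. Walrand, A quick simulation method for excessive backlogs in networks of queues, *IEEE Trans. Automat. Control* 34 (1989).
13. V. B. Priezzhev, Exact nonstationary probabilities in the asymmetric exclusion process on a ring, *Phys. Rev. Lett.* 91 (2003).
14. A. Rákos and G. M. Schütz, Bethe ansatz and current distribution for the TASEP with particle-dependent hopping rates, *Markov Process. Related Fields* 12 (2006).
15. A. D. Sezer, Approximation of excessive backlog probabilities of two tandem queues, *J. Appl. Probab.* 55 (2018), 968–997.
16. A. D. Sezer, Hitting probabilities of constrained random walks representing tandem networks, arXiv:2105.05474; *Probab. Engrg. Inform. Sci.* (2025), doi:10.1017/S0269964825100077. Statements are quoted from the arXiv version.
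17. D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, *Ann. Probab.* 4 (1976).
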